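\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Rec}{\mathcal{R}}

\begin{document}

\title{A Short Proof of the Entropy Formula for \\ Endomorphisms of Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Patr\~ao's formula
\[
h(\phi) = h\left(\phi|_{T(G_\phi)}\right)
\]
for the topological entropy of a continuous endomorphism $\phi$ of an arbitrary Lie group. Here $G_\phi$ is the largest connected subgroup that $\phi$ maps onto itself, and $T(G_\phi)$ is its largest central torus. We show that every invariant probability measure is carried by countably many cosets of one subgroup, on which Bowen's classical upper bound equals the entropy of the torus. The proof needs no structure theory of Lie groups, no Li-Yorke pairs and no entropy inequality for fiber bundles.
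\end{abstract}

\noindent \textit{AMS 2020 subject classification}: Primary: 37B40, 22D40; Secondary: 37A35, 37B20.

\noindent \textit{Key words:} Topological entropy, Lie groups, recurrence, exponential map.

\section{Introduction}

Let $\phi$ be a continuous endomorphism of a Lie group $G$. For $G$ connected and $d$ an invariant distance, Bowen \cite{bowen} computed the entropy $h_d(\phi)$ as the sum of $\log|\lambda|$ over the eigenvalues of $d\phi_1$ with $|\lambda|>1$. For compact $G$, this is the topological entropy $h(\phi)$. In general, the variational principle of \cite{patrao-vp,cp-vp} gives only $h(\phi) \leq h_d(\phi)$, and the inequality can be strict. For instance, the map $z \mapsto z^2$ of $\mathbb{C}^*$ has $h_d(\phi) = 2\log 2$, while $h(\phi) = \log 2$, since its invariant probability measures live on the unit circle.

Caldas and Patr\~ao \cite{cp-endo,cp-vp} showed that, for connected nilpotent and reductive groups, all the entropy comes from a torus, as it does in this example. Patr\~ao \cite{patrao} then proved, with no hypothesis on $G$ or $\phi$, that
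\[
h(\phi) = h\left(\phi|_{T(G_\phi)}\right)
\]
where $G_\phi$ is the largest connected subgroup mapped onto itself by $\phi$ and $T(G_\phi)$ is the largest torus in its center. His proof, the only one of the general statement that we know, descends through the solvable and nilpotent radicals to exclude Li-Yorke pairs modulo the torus. Its core is a finite order theorem for solvable groups, based on maximal compactly embedded abelian subalgebras. It also needs the theorem that positive entropy produces Li-Yorke pairs \cite{bgkm} and a noncompact version of Bowen's inequality for principal bundles.

Our purpose is to prove the same theorem (Theorem \ref{main}) directly from the variational principle, Bowen's formula and Poincar\'e recurrence. The idea is to apply Bowen's formula to a smaller group. The vectors tangent to $G_\phi$ whose forward orbits under $d\phi_1$ are bounded modulo the Lie algebra of $T(G_\phi)$ form a subalgebra. On the corresponding subgroup $L$, Bowen's formula gives exactly $h(\phi|_{T(G_\phi)})$. In the example above, $L$ is the unit circle. For the conjugation by $\mathrm{diag}(2,1/2)$ in $\mathrm{SL}(2,\mathbb{R})$, it is the group of lower triangular matrices with positive diagonal, and Bowen's bound drops from $\log 4$ to $0$.

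The difficulty is to relate invariant measures to $L$, since $\phi$ need not be conjugate to a linear map. We get around it by studying only the recurrent points near the identity, where exponential coordinates are available: a fixed power of $\phi$ sends them into $L$ (Proposition \ref{local}). This local information is enough, because $x^{-1}y$ is recurrent for almost every pair $(x,y)$. Disconnected groups and nonsurjective endomorphisms need no separate treatment.

Several ingredients have precedents. The use of Poincar\'e recurrence, of the adjoint representation and of $G_\phi$ in this problem comes from \cite{patrao-vp,cp-endo,cp-vp}, and the passage from $(x,y)$ to $x^{-1}y$ is applied to Li-Yorke pairs in \cite{patrao}. Ayala, Da Silva and Rom\'an-Flores \cite{adr} apply Bowen's formula to the stable and central subgroups of an automorphism, under a decomposition hypothesis on $G$. Recurrent points of flows of automorphisms are analyzed through the center and its torus in \cite{adj}. The link between finite invariant measures, bounded orbits and the central torus is discussed in Section 4.2 of Dani's survey \cite{dani}. Lemmas \ref{linear} and \ref{exp} are known, and we include their proofs. What we add is the local statement about $L$ and the passage from it to the entropy.

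Section \ref{preliminaries} states the results that we quote and fixes the notation. In Section \ref{recurrent}, we introduce $L$ and locate the recurrent points near the identity. In Section \ref{topological}, we deduce the formula.

\section{Preliminaries on entropy and Lie groups}\label{preliminaries}

In this section, we recall the three results on which the proof rests and describe $G_\phi$. Let $f$ be a continuous self-map of a metrizable space $M$. For an open cover $\mathcal{A}$ and $Y \subset M$, let $N_n(\mathcal{A},Y)$ be the least number of sets $\bigcap_{j=0}^{n-1} f^{-j}(A_j)$, with $A_j \in \mathcal{A}$, needed to cover $Y$. For a distance $d$ and a compact set $K$, let $s_n^d(\varepsilon,K)$ be the largest size of a subset of $K$ in which any two distinct points satisfy $d(f^j(x),f^j(y)) > \varepsilon$ for some $0 \leq j < n$. The topological entropy and Bowen's entropy are
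\[
h(f) = \sup_{\mathcal{A}} \lim_{n} \frac{\log N_n(\mathcal{A},M)}{n}
\qquad \mbox{and} \qquad
h_d(f) = \sup_{K,\,\varepsilon>0} \limsup_{n} \frac{\log s_n^d(\varepsilon,K)}{n}
\]
where $\mathcal{A}$ runs over the open covers having a member with compact complement. The Kolmogorov-Sinai entropy of an invariant Borel probability measure $\mu$ is written $h_\mu(f)$. The first result is the variational principle (Theorem 3.1 of \cite{cp-vp}).

\begin{theorem}\label{vp}
If $M$ is locally compact and separable, then
\[
\sup_\mu h_\mu(f) = h(f) = \min_d h_d(f)
\]
where $d$ runs over the distances that induce the topology of $M$.
\end{theorem}

The second is due to Bowen (see \cite{bowen}, in particular Corollary 16).

\begin{theorem}\label{bowen}
If $\psi$ is a continuous endomorphism of a connected Lie group and $d$ is a left invariant Riemannian distance, then
\[
h_d(\psi) = \sum_{|\lambda|>1} \log|\lambda|
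\]
summed over the eigenvalues of $d\psi_1$ with multiplicity. For a surjective endomorphism of a torus, this number equals both $h(\psi)$ and the entropy of the Haar probability measure, which is invariant.
\end{theorem}

A point $x$ is \emph{recurrent} if $f^{n_k}(x) \to x$ for some $n_k \to \infty$. The recurrent points form a Borel set $\Rec_f$. The third result is the Poincar\'e recurrence theorem: if $M$ is separable, then $\mu(\Rec_f) = 1$ for every invariant probability measure $\mu$.

From now on, $\phi$ is a continuous endomorphism of a Lie group $G$ with Lie algebra $\fg$ and identity component $G_0$. As usual, $G$ is second countable (but see Remark \ref{uncountable}). Connected Lie subgroups need not be closed, and they carry their own Lie group topology. We put
\[
D = d\phi_1, \qquad m = \dim G, \qquad \fg_\phi = D^m\fg
\]
so that $\phi(\exp X) = \exp(DX)$. The decreasing sequence of subalgebras $D^n\fg$ is constant for $n \geq m$, so $D$ restricts to an automorphism of $\fg_\phi$. The connected Lie subgroup with Lie algebra $\fg_\phi$ is $\phi^m(G_0)$, and $\phi$ maps it onto itself. Any connected subgroup $S$ with $\phi(S) = S$ satisfies $S = \phi^m(S) \subset \phi^m(G_0)$. Hence $G_\phi = \phi^m(G_0)$.

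Let $T = T(G_\phi)$ be the largest compact connected subgroup of the center of $G_\phi$. It is a torus, with Lie algebra $\ft$. A surjective endomorphism maps the center into itself, so $\phi(T) \subset T$. Since $D$ is injective on $\ft$, we have $\phi(T) = T$.

\section{Recurrent points}\label{recurrent}

In this section, we construct the subgroup $L$ and relate it to the recurrent points of $\phi$. Since $\ft$ is a $D$-invariant central ideal of $\fg_\phi$, the map $D$ induces an automorphism $\overline{D}$ of the Lie algebra $\fg_\phi/\ft$. Define
\[
\fl = \left\{ X \in \fg_\phi : \mbox{the sequence } \overline{D}^{\,n}(X + \ft),\ n \geq 0, \mbox{ is bounded} \right\}.
\]
This is a $D$-invariant subspace containing $\ft$. It is a subalgebra, because $\overline{D}$ preserves brackets and the bracket of two bounded sequences is bounded. Let $L$ be the connected Lie subgroup with Lie algebra $\fl$, and fix a left invariant Riemannian distance $d$ on $L$. Then $\phi$ restricts to a continuous endomorphism of $L$.

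All forward orbits in $\fl/\ft$ are bounded, so $\overline{D}$ has no eigenvalue there with $|\lambda|>1$. Thus $D|_\fl$ and $D|_\ft$ have the same eigenvalues with $|\lambda|>1$, with the same multiplicities, and Theorem \ref{bowen} gives
\begin{equation}\label{sharp}
h_d(\phi|_L) = h(\phi|_T).
\end{equation}

We need two elementary lemmas. For the first, compare the description of the recurrent set of a linear map in Section 4 of \cite{patrao-vp}.

\begin{lemma}\label{linear}
A recurrent vector $v$ of a linear map $A$ of a finite dimensional real vector space has bounded forward orbit.
\end{lemma}
\begin{proof}
If $A^{n_k}v \to v$, then $A^{n_k}A^jv \to A^jv$ for all $j \geq 0$, so $A^{n_k} \to I$ on the span $W$ of the forward orbit. Hence $J^{n_k} \to I$ for each complex Jordan block $J$ of $A|_W$. The diagonal entries $\lambda^{n_k}$ force $|\lambda| = 1$. The entries $n_k\lambda^{n_k-1}$ next to the diagonal then force $J$ to have size one. So the powers of $A|_W$ are bounded.
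\end{proof}

The second is a classical property of the exponential map (see \cite{lazard-tits} and Section 2.14 of \cite{varadarajan}), and it is where the torus comes from. Write $\ad$ for the adjoint representation of $\fg_\phi$ on itself, and let
\[
\Omega = \{ X \in \fg_\phi : \mbox{every eigenvalue of } \ad(X) \mbox{ has modulus less than } \pi \}.
\]
This is a neighborhood of $0$ in $\fg_\phi$. It is $D$-invariant, since $\ad(DX) = D\,\ad(X)D^{-1}$ on $\fg_\phi$.

\begin{lemma}\label{exp}
If $X, Y \in \Omega$ and $\exp X = \exp Y$, then $X - Y \in \ft$.
\end{lemma}
\begin{proof}
The adjoint representation of $G_\phi$ gives $e^{\ad(X)} = e^{\ad(Y)}$. The principal logarithm inverts the exponential on matrices with spectrum in the strip $|\mathrm{Im}\, z| < \pi$, so $\ad(X) = \ad(Y)$. Thus $Z = X - Y$ is central in $\fg_\phi$, and $\exp Z = \exp(X)\exp(-Y) = 1$. It follows that $\exp(\mathbb{R}Z)$ is a compact connected central subgroup of $G_\phi$. It therefore lies in $T$, and $Z \in \ft$.
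\end{proof}

We can now prove the key step.

\begin{proposition}\label{local}
There is an open neighborhood $U$ of $1$ in $G$ such that $\phi^m(U \cap \Rec_\phi) \subset L$.
\end{proposition}
\begin{proof}
Choose an open neighborhood $B$ of $0$ in $\fg$ such that $D^mB \subset \Omega$ and $\exp$ maps $B$ homeomorphically onto an open set $U$. Let $g = \exp X$, with $X \in B$, and suppose that $\phi^{n_k}(g) \to g$ with $n_k \to \infty$. For large $k$, we can write $\phi^{n_k}(g) = \exp X_k$, where $X_k \in B$ and $X_k \to X$. Applying $\phi^m$ and putting $Y = D^mX$, we get
\[
\exp\left(D^{n_k}Y\right) = \exp\left(D^mX_k\right).
\]
Both $D^{n_k}Y$ and $D^mX_k$ belong to $\Omega$, by the choice of $B$ and the invariance of $\Omega$. By Lemma \ref{exp},
\[
\overline{D}^{\,n_k}(Y + \ft) = D^mX_k + \ft \longrightarrow Y + \ft.
\]
By Lemma \ref{linear}, we have $Y \in \fl$, and so $\phi^m(g) = \exp Y \in L$.
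\end{proof}

\section{Topological entropy}\label{topological}

In this section, we turn Proposition \ref{local} into a statement about invariant measures and then compute the entropy.

\begin{proposition}\label{cosets}
For every $\phi$-invariant probability measure $\mu$ on $G$, there is a countable union $M$ of left cosets of $L$ such that $\phi(M) \subset M$ and $\mu(M) = 1$.
\end{proposition}
\begin{proof}
The map $(x,y) \mapsto x^{-1}y$ intertwines $\phi \times \phi$ with $\phi$, so it takes $\mu \times \mu$ to a $\phi$-invariant probability measure. By Poincar\'e recurrence, $x^{-1}y \in \Rec_\phi$ for almost every $(x,y)$. By Fubini's theorem, the set $E = \{x : \mu(x\Rec_\phi) = 1\}$ has full measure.

Take $U$ as in Proposition \ref{local}. Since $G$ is second countable, $E$ is covered by countably many sets $x_iU$ with $x_i \in E$. Each $x_i\Rec_\phi$ has full measure, and hence so does
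\[
F = \bigcup_i x_i(U \cap \Rec_\phi).
\]
Let $M$ be the union of the cosets $\phi^n(x_i)L$ over all $i$ and all $n \geq 0$. It is $\sigma$-compact, hence Borel, and $\phi(M) \subset M$. Proposition \ref{local} gives $\phi^m(F) \subset M$, so $\mu(M) = \mu(\phi^{-m}(M)) \geq \mu(F) = 1$.
\end{proof}

It remains to observe that translates of $L$ carry no more entropy than $L$ does.

\begin{theorem}[Patr\~ao]\label{main}
Every continuous endomorphism $\phi$ of a Lie group $G$ satisfies
\[
h(\phi) = h\left(\phi|_{T(G_\phi)}\right)
\]
and admits an invariant probability measure of maximal entropy, namely the Haar measure of $T(G_\phi)$.
\end{theorem}
\begin{proof}
Let $\mu$ be an invariant probability measure and take $M$ as in Proposition \ref{cosets}. Define a distance $\rho$ on $M$ by placing points of different cosets at distance $1$ and setting
\[
\rho(xa,xb) = \min\{1, d(a,b)\} \qquad \mbox{for } x \in M \mbox{ and } a,b \in L.
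\]
This is well defined because $d$ is left invariant. The space $(M,\rho)$ is a countable disjoint union of open copies of $L$, so it is locally compact and separable. The map $\phi|_M$ is continuous on it, since $\phi(xa) = \phi(x)\phi(a)$. The inclusion of $(M,\rho)$ in $G$ is continuous, and every $\rho$-open set is $\sigma$-compact, hence Borel in $G$. So $\rho$ and the topology of $G$ define the same Borel subsets of $M$. Therefore $\mu$ is an invariant Borel probability measure on $(M,\rho)$ with unchanged entropy, and Theorem \ref{vp} gives $h_\mu(\phi) \leq h_\rho(\phi|_M)$.

A compact subset $K$ of $(M,\rho)$ is contained in a finite union $y_1C \cup \dots \cup y_rC$, with $y_i \in M$ and $C$ compact in $L$. For $a, b \in C$ and $j \geq 0$,
\[
\rho\left(\phi^j(y_ia),\phi^j(y_ib)\right) \leq d\left(\phi^j(a),\phi^j(b)\right).
\]
Hence $s_n^\rho(\varepsilon,K) \leq r\,s_n^d(\varepsilon,C)$ for all $n$ and $\varepsilon$. Together with (\ref{sharp}), this yields
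\[
h_\mu(\phi) \leq h_\rho(\phi|_M) \leq h_d(\phi|_L) = h(\phi|_T).
\]
By Theorem \ref{bowen}, equality holds when $\mu$ is the Haar measure of $T$, viewed as a measure on $G$. By Theorem \ref{vp}, we conclude that $h(\phi) = \sup_\mu h_\mu(\phi) = h(\phi|_T)$, and that this Haar measure attains the supremum.
\end{proof}

We end by checking that the countability convention costs nothing.

\begin{remark}\label{uncountable}
The formula also holds if $G$ is allowed uncountably many components. Let $\mathcal{A}$ be an open cover with a member $G \setminus K$, where $K$ is compact. The subgroup $H$ generated by $G_0$ and the sets $\phi^j(K)$, $j \geq 0$, is open and $\phi$-invariant. It has countably many components and $H_\phi = G_\phi$, so $h(\phi|_H) = h(\phi|_T)$. Sorting orbits by the time of their first visit to $K$, if there is one, gives $N_n(\mathcal{A},G) \leq 1 + nN_n(\mathcal{A},H)$. Hence $h(\phi) \leq h(\phi|_T)$. The reverse inequality holds because every open cover of $T$ is induced by an open cover of $G$ having $G \setminus T$ as a member.
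\end{remark}

\begin{thebibliography}{99}

\bibitem{adj} V. Ayala, A. Da Silva and P. Jouan:
\emph{Jordan decomposition and the recurrent set of flows of automorphisms}.
arXiv:2002.01094.

\bibitem{adr} V. Ayala, A. Da Silva and H. Rom\'an-Flores:
\emph{Topological entropy of a Lie group automorphism}.
arXiv:1604.08272.

\bibitem{bgkm} F. Blanchard, E. Glasner, S. Kolyada and A. Maass:
\emph{On Li-Yorke pairs}.
J. Reine Angew. Math. \textbf{547} (2002), 51--68.

\bibitem{bowen} R. Bowen:
\emph{Entropy for group endomorphisms and homogeneous spaces}.
Trans. Amer. Math. Soc. \textbf{153} (1971), 401--414.

\bibitem{cp-endo} A. Caldas and M. Patr\~ao:
\emph{Entropy of endomorphisms of Lie groups}.
Discrete Contin. Dyn. Syst. \textbf{33} (2013), 1351--1363.

\bibitem{cp-vp} A. Caldas and M. Patr\~ao:
\emph{Entropy and its variational principle for locally compact metrizable systems}.
Ergodic Theory Dynam. Systems \textbf{38} (2018), 540--565. arXiv:1511.02057.

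\bibitem{dani} S. G. Dani:
\emph{Actions of automorphism groups of Lie groups}.
arXiv:1703.09611.

\bibitem{lazard-tits} M. Lazard and J. Tits:
\emph{Domaines d'injectivit\'e de l'application exponentielle}.
Topology \textbf{4} (1966), 315--322.

\bibitem{patrao-vp} M. Patr\~ao:
\emph{Entropy and its variational principle for non-compact metric spaces}.
Ergodic Theory Dynam. Systems \textbf{30} (2010), 1529--1542.

\bibitem{patrao} M. Patr\~ao:
\emph{The topological entropy of endomorphisms of Lie groups}.
Israel J. Math. \textbf{234} (2019), 55--80. arXiv:1711.02562.

\bibitem{varadarajan} V. S. Varadarajan:
\emph{Lie Groups, Lie Algebras, and Their Representations}.
GTM 102, Springer-Verlag, New York, (1984).

\end{thebibliography}
\end{document}
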